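# Prescribing $F$-Degrees: A Realization Theorem for All 2-Connected Graphs $F$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $F$-degree of a vertex is the number of copies of $F$ that contain it. We show that, for 2-connected $F$, these numbers can be prescribed exactly at every vertex. Every sequence of $n$ large integers that lie within a constant factor of one another, do not exceed $n^{|F|-1}/(\log n)^C$, and have sum divisible by $|F|$ is an $F$-degree sequence. Moreover, the ordinary degree and the $F$-degrees for all 2-connected $F$ of bounded order can be prescribed simultaneously, within intervals of constant relative length. Hence $F$-regularity and $F$-irregularity can be combined arbitrarily in one regular graph. We also determine asymptotically the largest order of an $r$-regular $F$-irregular graph and the least size of a $K_k$-irregular graph. For $k=3$ the latter answers the lower-bound part of a question of Erdős and Trotter.

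# 1. Introduction

## 1.1. The Realization Problem and the Main Results

Write $F\deg_G v$ for the number of subgraphs of $G$ that are isomorphic to $F$ and contain $v$. The graph $G$ is *$F$-regular* if these numbers are all equal and *$F$-irregular* if they are all different. Chartrand, Holbert, Oellermann and Swart [1] conjectured that a nontrivial $F$-irregular graph exists for each connected $F$ of order at least three. Dovzhenok and Filuta [2] proved that there are infinitely many, and Schreib [3] gave another proof of existence.

These theorems say that *some* sequence of distinct integers is an $F$-degree sequence. Behind them lies the question of *which* sequences are. For $F=K_2$ the answer is the Erdős–Gallai theorem [4]. For any $F$ the terms must have sum divisible by $|F|$, since each copy is counted $|F|$ times. We prove that in a wide range there is no other obstruction. Call a graph a *block* if it is $K_2$ or is 2-connected.

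**Sequence Theorem.** *For every block $F$ of order $k$ and every $K\ge1$ there is a constant $C$ with the following property. Let $n\ge2$, and let the integers $t_1,\dots,t_n$ satisfy*
$$\min_v t_v\ge C,\qquad \max_v t_v\le K\min_v t_v,\qquad \max_v t_v\le \frac{n^{k-1}}{(\log n)^C}.$$
*Then they are the $F$-degrees of a graph of order $n$ if and only if $k$ divides their sum.*

Since $F$-degrees are always $O(n^{k-1})$, the last bound is best possible up to the logarithmic factor. Our main result treats any number of blocks at once.

**Joint Theorem.** *Let $F_1,\dots,F_m$ be pairwise non-isomorphic blocks of orders $k_1,\dots,k_m$. There are positive constants $c_1,\dots,c_m,\delta,C$ with the following property. Let $N\ge C$ and $n\ge N(\log N)^C$ be integers, and let the integers $t_j(v)$ satisfy*
$$|t_j(v)-c_jN^{k_j-1}|\le\delta N^{k_j-1}\qquad(1\le j\le m,\ 1\le v\le n).$$
*Then a graph $G$ on $\{1,\dots,n\}$ with $F_j\deg_G v=t_j(v)$ for all $j,v$ exists if and only if $k_j$ divides $\sum_v t_j(v)$ for every $j$.*

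**Independence Corollary.** *Split the 2-connected graphs of order at most $k$ into two families. For every sufficiently large $n$ there is a regular graph of order $n$ that is $F$-regular for all $F$ in the first family and $F$-irregular for all $F$ in the second. For each $F$ in the second family, the ranking of the vertices by $F$-degree can be chosen in advance.*

**Extremal Theorem.**

1. *For 2-connected $F$ of order $k$, the largest order of an $r$-regular $F$-irregular graph is $(k/|\mathrm{Aut}\,F|+o(1))\,r^{k-1}$.*
2. *For $k\ge3$, the least number of edges of a $K_k$-irregular graph of order $n$ is*
$$\Big(\frac{k-1}{2k}+o(1)\Big)\big((k-1)!\big)^{1/(k-1)}n^{k/(k-1)}.$$

## 1.2. Earlier Work and Sources of the Methods

Chartrand, Erdős and Oellermann [5] asked whether a regular graph can be $K_3$-irregular. Examples were found in [6]. Zhang [7] then constructed $r$-regular $F$-irregular graphs of order $r+o(r)$ for every connected non-star $F$ and all large $r$. Part 1 of the Extremal Theorem settles the opposite extreme for 2-connected $F$.

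Erdős and Trotter asked for bounds on the size of a $K_3$-irregular graph (see [8]). Berikkyzy et al. [8] proved the lower bound $(\sqrt2/3-o(1))n^{3/2}$ and asked whether it is tight. By part 2, it is.

Independence of the *total* numbers of copies of different graphs goes back to Whitney [9] and to Erdős, Lovász and Spencer [10]. Exact values of these totals are studied in [11, 12]. Those results impose a bounded number of conditions, whereas the Joint Theorem imposes $mn$.

Several of our tools are borrowed. Lemma 1.1 is a vertex-transitive variant of the theorem of [10]. Our gadgets are blow-ups of those of Cai, Fürer and Immerman [13]. Fourier estimates are the standard route to local limit theorems such as [11]. The rounding step is the argument of Beck and Fiala [14], and Chapter 3 follows the absorption method [15].

## 1.3. Technical Notes and Notation

Graphs are finite and simple, and logarithms are to base 2. We list $F_1,\dots,F_m$ by non-decreasing order and, within one order, by non-increasing number of edges. Put $k=\max k_j$.

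The *profile* of a vertex is $D_G(v)=(F_j\deg_G v)_j$. For $y\in\mathbb R^m$, let $y^{[N]}=(y_j/N^{k_j-1})_j$ and $|y|_N=\|y^{[N]}\|_\infty$. The unit vectors of $\mathbb R^m$ are $\mathbf e_j$, and $\mathrm e(x)=\exp(2\pi\sqrt{-1}\,x)$.

For a symmetric matrix $W$ indexed by a finite set $\Omega$, let $t(H,W)$ be the average of $\prod_{yy'\in E(H)}W(\omega_y,\omega_{y'})$ over all $\omega\in\Omega^{V(H)}$.

We use the **Steinitz lemma** [16]: in an $m$-dimensional normed space, vectors of norm at most 1 with sum zero can be ordered so that all partial sums have norm at most $m$.

# 2. Proofs of the Main Results

## 2.0. Plan

The argument has three stages:

1) a continuous version of the problem is solved (Chapter 1);

2) exact profiles are obtained on $N$ vertices, at the price of a few extra vertices of small degree (Cluster Theorem);

3) the extra vertices are absorbed by joining many clusters (Gluing Theorem).

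Chapters 4 and 5 derive the results stated above. All lemmas are proved in the Appendix.

## 2.1. Chapter 1. Attainable Sets

A *scheme* consists of a finite set $\Omega$ with a transitive permutation group, a closed box $\Theta\subset\mathbb R^m$, and a symmetric Lipschitz function $W:(\Omega\times\Theta)^2\to[0,1]$. We require $W$ to be invariant when the group acts on both $\Omega$-coordinates.

Let $I$ be a finite probability space and $\theta\in\Theta^I$. Give the vertices $y$ of $F_j$ independent random labels $(\omega_y,i_y)\in\Omega\times I$, using the uniform measure on $\Omega$. Define $\Phi(\theta)\in(\mathbb R^m)^I$ by
$$\Phi(\theta)_{i,j}=\frac1{|\mathrm{Aut}\,F_j|}\sum_{u\in V(F_j)}\mathbb E\Big[\prod_{yy'\in E(F_j)}W(\omega_y,\theta_{i_y};\omega_{y'},\theta_{i_{y'}})\ \Big|\ i_u=i\Big].$$

**Definition 1.1.** *A set $\mathcal T\subset\mathbb R^m$ is **attainable** if there are a scheme and $\eta>0$ such that, for every $I$ and every $\tau\in\mathcal T^I$, some continuous map $\Psi:\Theta^I\times(\mathbb R^m)^I\to\Theta^I$ satisfies*
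$$\Psi(\theta,y)=\theta\ \text{ and }\ \|y-\Phi(\theta)\|_\infty\le\eta\quad\Longrightarrow\quad y=\tau.$$

**Lemma 1.1.** *There are a finite set $\Omega$ with a transitive permutation group and invariant symmetric matrices $W_0,\dots,W_m$, with the entries of $W_0$ in $(0,1)$, such that the matrix*
$$\Lambda=\Big(\tfrac{d}{d\varepsilon}\,t(F_j,W_0+\varepsilon W_l)\big|_{\varepsilon=0}\Big)_{1\le j,l\le m}$$
*is invertible.*

**Lemma 1.2.** *For any such matrices, the vector $c$ with $c_j=k_j\,t(F_j,W_0)/|\mathrm{Aut}\,F_j|$ has an attainable neighbourhood.*

**Lemma 1.3.** *If $m=1$, then for every $K\ge1$ some interval $[c,Kc]$ with $c>0$ is attainable.*

## 2.2. Chapter 2. The Cluster Theorem

Fix an attainable set $\mathcal T$ and its scheme. Let $|V|=N$, and let the targets $t(v)\in\mathbb Z^m$, $v\in V$, satisfy $t(v)^{[N]}\in\mathcal T$.

Implied constants, including the exponents in $J^{O(1)}$, depend only on the blocks and the scheme. Three further integer constants $C_1,C_2,A$ are chosen in this order, each sufficiently large. We assume that $N$ is large and that the integer $J$ satisfies $(\log N)^A\le J\le N^{1/A}$.

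### 2.2.1. Words and counters

Put
$$\ell=\lceil(\log N)^2\rceil,\qquad Q=J^{2k+m},\qquad U_j=N^{k_j-1}J^j/Q^2,\qquad \|y\|=\max_j|y_j|/U_j.$$
Let $h$ be the largest power of two not exceeding $N/J^2$.

In each block $F_j$ fix an edge $oz$, and let $\beta_j$ be the cycle rank of the connected graph $F_j-o$. For every $j$, every $q\in\{2,3\}$ and every integer $\alpha\ge0$ with $q^{\beta_j}2^\alpha\le U_j$, create $\ell$ *positions* with block $F_j$, modulus $q$ and weight $q^{\beta_j}2^\alpha$. Such a position is *fine* if $2^\alpha\le h^{k_j-2}$, and *coarse* otherwise. Number the positions $1,\dots,L$, where $L=O(\log^3N)$. Position $i$ has block $F_{j(i)}$ and weight $w_i$.

For a given position, a *pattern* at a vertex $y$ of its block is a map from the neighbours of $y$ to $\mathbb Z_q$. It is *balanced* if its values sum to zero. Patterns $b,b'$ at adjacent vertices $y,y'$ are *compatible* if $b(y')+b'(y)=0$.

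A *digit* is any pattern at $o$. A *word* $a=(a_1,\dots,a_L)$ has one digit in each position. Put $\varepsilon_i(a)=1$ if $a_i$ is balanced, and $\varepsilon_i(a)=0$ otherwise. Unless another law is named, words are uniformly distributed.

**Definition 2.1.** *A function $f$ from words to $\mathbb R^m$ is a **counter** if it is a sum of functions of at most $k^2$ digits each, and if changing the digit in any position $i$ changes*
$$f-\sum_{i'}w_{i'}\varepsilon_{i'}\mathbf e_{j(i')}$$
*by a vector of norm $O\big(w_i/(JU_{j(i)})\big)$.*

Let $\psi(x)=\int_{-1/2}^{1/2}(1-2|\lambda|)\,\mathrm e(\lambda x)\,d\lambda$. This Fejér kernel is nonnegative. Define a law $P[f,t]$ on words as follows. Choose $a$ with probability proportional to $e^{-N}+\prod_j\psi(f_j(a)-t_j)$, and then resample the fine digits uniformly. This law depends continuously on $f$.

**Lemma 2.1.** *Let $f,f^*$ be counters, with $f$ integer-valued and $\|f-f^*\|\le\epsilon\le1$ everywhere. Let $t\in\mathbb Z^m$ satisfy $\|\mathbb Ef^*-t\|\le2$. Then $t$ is a value of $f$. Moreover, if $\chi$ is a $[0,1]$-valued function of at most $k$ digits, then its means under $P[f^*,t]$ and under the uniform law on $f^{-1}(t)$ differ by $O(J(\epsilon+Q^2/N))$.*

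### 2.2.2. Graphs defined by offers

Let $S$ be a finite set of *classes*. A *type* is a pair $(s,O)$ with $s\in S$ and $O\subseteq S\setminus\{s\}$. A vertex of this type has class $s$ and *offers* to the classes in $O$. A family of typed vertices defines a graph: two vertices are adjacent when each offers to the class of the other.

Let $\varphi(s,O)$ be the vector indexed by pairs $(s',T)$ with $T\subseteq S\setminus\{s'\}$ and $|T|\le k-1$. Its entry is 1 if $s'=s$ and $T\subseteq O$, and 0 otherwise. The *moment vector* $\mu$ of the graph is the sum of $\varphi$ over its vertices. We set $\mu(s,T)=0$ when $s\in T$.

Let $H$ have at most $k$ vertices and root $u_0$. The number of homomorphisms from $H$ that send $u_0$ to a given vertex of type $(s,O)$ is
$$\sum_{\substack{\sigma:V(H)\to S\\ \sigma(u_0)=s,\ \sigma(N_H(u_0))\subseteq O}}\ \prod_{u\ne u_0}\mu\big(\sigma(u),\sigma(N_H(u))\big).\tag{1}$$
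By inclusion–exclusion, the $F_j$-degree is $1/|\mathrm{Aut}\,F_j|$ times the sum of (1) over all rootings of $F_j$, plus a fixed linear combination of sums (1) for connected graphs $H$ with fewer than $k_j$ vertices. Thus the profile is a polynomial $f(s,O;\mu)$, which we use for all real $\mu$. The total number of copies of $F_j$ is likewise a polynomial in $\mu$.

By Möbius inversion, every vector $\Delta$ can be written as
$$\Delta=\sum_{s,T}n(s,T)\varphi(s,T),\qquad n(s,T)=\sum_{T'\supseteq T}(-1)^{|T'\setminus T|}\Delta(s,T').\tag{2}$$
A polynomial that is integer-valued at nonnegative integer points is so at all integer points. Applying (2) to $\mu-\varphi(s,O)$, we see that $f(s,O;\mu)$ is integral whenever $\mu$ is. The same holds for the total numbers of copies.

### 2.2.3. The random cluster

**Gadgets.** For each position choose powers of two $h_y$, for the vertices $y\ne o$ of its block, with product $2^\alpha$. In a fine position take $h_z=1$ and all $h_y\le h$. In a coarse position take $h_y=h$ for $y\ne z$. The bound $2^\alpha\le U_j$ gives $Qh_z\le h$ in both cases.

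A *cell* for $y$ has one *part* of nominal size $h_y$ for each balanced pattern at $y$. A *gadget* has one cell for each $y\ne o,z$, and $Q$ cells for $z$, numbered $1,\dots,Q$. A cell is *small* if $h_y<J^{C_2}$, and *large* otherwise.

There will be $J$ *groups*, indexed by $\mathbb Z_J$, each with $Q$ *subgroups*. For each position and each $g$, one gadget *serves* group $g$ and *lies in* group $g+1$. For each position, one more gadget lies in group 1 and serves only a special vertex $x_0$. We count $x_0$ in group 0 and subgroup 1.

**Classes.** The vertex $x_0$ has its own class. Each part of a small cell is a class with exactly $h_y$ vertices.

All other classes are *ordinary*. Fix a prime $p\in[Q^3,2Q^3]$, a symplectic form $\langle\cdot,\cdot\rangle$ on $\mathbb F_p^{2k}$, and a grid in $\Theta$ of mesh about $Q^{-3}$. An ordinary class records:

- a *role*, consisting of a group, a subgroup, and either one large cell lying in that group or no cell;
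- a part of that cell, if there is one;
- a point $\omega\in\Omega$, a nonzero vector $\xi\in\mathbb F_p^{2k}$, and a grid point $\hat\theta$.

Thus $|S|=J^{O(1)}$. A gadget serving group $g$ serves the ordinary classes of that group.

**Offers.** The vertex $x_0$ and the vertices of $V$ carry words. Offers are made by three rules.

1. *Background.* Two ordinary classes whose groups are neither equal nor consecutive offer to each other if
$$2\,\mathrm{dist}(\langle\xi,\xi'\rangle/p,\mathbb Z)<W(\omega,\hat\theta;\omega',\hat\theta').$$
2. A class in a part offers to all classes in compatible parts of the same gadget. If its cell is for a neighbour of $o$, it also offers to the classes served by the gadget. The $b$-th cell for $z$ does so only for subgroup $b$.
3. A vertex in subgroup $b$ with word $a$ offers, for each $i$, to the classes in the parts compatible with $a_i$ in the gadget that serves it in position $i$. Among the cells for $z$ it uses only the $b$-th.

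Write $O(s,a)$ for the resulting offers.

**Symmetries.** Let $\gamma$ be an antisymmetric $\mathbb Z_q$-valued function on the ordered adjacent pairs of a block. Adding $\gamma(y,\cdot)$ to the patterns at every $y$ preserves compatibility. Call $\gamma$ a *circulation* if every $\gamma(y,\cdot)$ is balanced. Deleting a vertex leaves a block connected, so:

$$\text{every balanced pattern at }y\text{ equals }\gamma(y,\cdot)\text{ for some circulation }\gamma.\tag{3}$$

A circulation acts on one gadget by permuting the parts of its cells and shifting the corresponding digit of the vertices it serves. Let $\Gamma$ be generated by these actions, the group of $\Omega$ and the symplectic group. It respects the three rules. It is transitive on the ordinary classes with a given role and a given $\hat\theta$.

**States.** Choose a role at random so that group and subgroup are uniform and independent, and each large cell has probability equal to its nominal size divided by $N$. This is possible because the cells lying in one group have total size $O(Lh)=o(N/J)$. Let $I=V\times\{\text{roles}\}$, with the uniform measure on $V$.

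A *state* consists of $\theta\in\Theta^I$ and a law $P_{v,s}$ on words for each $v\in V$ and each ordinary $s$. We require the family of laws to be $\Gamma$-equivariant. We also require the fine digits to be uniform and independent of each other and of the coarse digits. The states form a nonempty compact convex set.

A state gives each $v\in V$ a random type. Draw a role, and then draw the part, $\omega$ and $\xi$ uniformly. Round each coordinate of $\theta_{v,\text{role}}$ to a neighbouring grid value, with linearly interpolated probabilities. This determines the class $s$. Finally, draw the word from $P_{v,s}$.

Let $\mu^*$ be the expected moment vector of $V$ together with the small cells and the *reserve*. The reserve has $J^{C_1}$ vertices of every type $(s,T)$ with $s$ ordinary and $|T|\le k-1$. We choose $C_2$ so that it has at most $J^{C_2}/Q$ vertices. The vector $\mu^*$ is $\Gamma$-invariant and continuous in the state.

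For a word $a^0$ at $x_0$, put
$$\mu(a^0)=\lfloor\mu^*\rfloor+\varphi(\text{type of }x_0),$$
where the floor is taken coordinatewise.

**Lemma 2.2.** *In every state the following functions are counters:*

(a) *$a\mapsto f(s,O(s,a);\mu)$, for ordinary $s$ and for $\mu=\mu^*$ or $\mu=\mu(a^0)$, and also the same function with the background offers deleted from $O(s,a)$;*

(b) *$a^0\mapsto f(\text{type of }x_0;\mu(a^0))$.*

Write $f^*_s(a)=f(s,O(s,a);\mu^*)$.

**Lemma 2.3.** *There is a state in which*
$$P_{v,s}=P[f_s^*,t(v)]\qquad\text{and}\qquad\|\mathbb Ef_s^*-t(v)\|\le1$$
*whenever $v$ has class $s$ with positive probability.*

### 2.2.4. The Cluster Theorem

**Cluster Theorem.** *Under the assumptions of this chapter there is $\nu\in\mathbb Z^m$ with the following property. For all $d,d'\in\mathbb Z^m$ with $|d|_N,|d'|_N\le J^{-A}$, there is a graph $G$ on $V$ and at most $J^A$ further vertices, called **ports**, such that:*

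1. *$D_G(v)=t(v)$ for every $v\in V$;*
2. *$|D_G(x)|_N\le A/J$ for every port $x$;*
3. *two ports $x_1,x_2$ satisfy $D_G(x_1)-D_G(x_2)=d$;*
4. *$G$ has exactly $\nu_j+d'_j$ copies of $F_j$, for every $j$.*

**Proof of the Cluster Theorem.** Take the state from Lemma 2.3. Note that $\|d\|,\|d'\|\le1$.

Let $\nu^0$ be the vector of total numbers of copies determined by $\lfloor\mu^*\rfloor$. Let $t^0$ be an integer vector nearest to the mean of the counter in Lemma 2.2(b), and put $\nu=\nu^0+t^0$. By Lemma 2.1, some word $a^0$ gives this counter the value $t^0+d'$. Fix $\mu=\mu(a^0)$. Any graph that contains $x_0$ and has moment vector $\mu$ satisfies property 4, as one sees by deleting $x_0$.

Give $x_1$ and $x_2$ the same ordinary class and no background offers. By Lemmas 2.2(a) and 2.1, their words can be chosen so that the values of $f(\,\cdot\,;\mu)$ differ by $d$.

The coordinates of $\mu$ and $\mu^*$ differ by at most 1. Hence replacing $\mu^*$ by $\mu$ changes (1) by $O(|S|N^{|H|-2})$, and changes $f_s^*$ by a vector of norm at most $J^{O(1)}/N$. Replace each relevant $P_{v,s}$ by the uniform law on the words with
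$$f(s,O(s,a);\mu)=t(v).\tag{4}$$
Each coordinate of $\varphi$ depends on at most $k-1$ digits. By Lemma 2.1, the expected moment vector therefore changes by at most $J^{O(1)}$ in each coordinate.

Consider all families of laws, one for each $v$, that are supported on types satisfying (4) and have this same expected moment vector. They form a polytope defined by $J^{O(1)}$ equations besides the normalizations. At an extreme point, all but $J^{O(1)}$ of the laws are point masses. Give each $v$ a type from the support of its law.

Together with the small cells, the reserve and $x_0,x_1,x_2$, these vertices have moment vector $\mu-\Delta$. Here $\Delta$ is integral, is supported on ordinary classes, and has entries of size at most $J^{O(1)}$. The exponent does not depend on $C_1$ or $C_2$. For large $C_1$ we may therefore change the multiplicities in the reserve by the numbers $n(s,T)$ from (2), and they remain nonnegative. The moment vector is now exactly $\mu$, so properties 1, 3 and 4 hold.

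There are at most $J^{C_2+O(1)}\le J^A$ ports. A reserve vertex offers to at most $k-1$ classes, and any other port offers only within three consecutive groups. Each group has $O(N/J)$ vertices. Thus every port has degree $O(N/J)$, which gives property 2. □

## 2.3. Chapter 3. The Gluing Theorem

Let $\mathcal T$ be attainable and let $A$ be as in Chapter 2. Split $\{1,\dots,n\}$ as evenly as possible into $M=\lfloor n/N\rfloor$ sets $V_1,\dots,V_M$. We will build a cluster on each set and identify its ports with vertices of other sets. Put
$$J_1=\lceil\log 2N\rceil^A,\qquad J_2=J_1^{A+1},\qquad P=J_2^A,$$
$$R=3(4P)^k,\qquad Z=2P^2R,\qquad Y=P(R+Z).$$
All these numbers are polylogarithmic in $N$. By adding isolated vertices, we assume that every cluster has exactly $P$ ports.

### 2.3.1. The network of clusters

Take $Y$ *main nodes* $u_1,\dots,u_Y$. For each $l<Y$ and each vector $d=\pm2^\alpha\mathbf e_j$ with $\alpha\ge0$ and $|d|_N\le J_1^{-A}$, join $u_l$ to $u_{l+1}$ by a path of $k+1$ *links* through $k$ new *auxiliary nodes*.

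Each link is a cluster built with $J=J_1$, this $d$, and $d'=0$. Its ports $x_1,x_2$ are identified with its two end nodes, with $x_1$ on the side of $u_l$. *Reversing* the path means exchanging $x_1$ and $x_2$ in each of its links. This moves $d$ from the profile of $u_l$ to that of $u_{l+1}$, and leaves the auxiliary nodes unchanged.

All other clusters use $J=J_2$ and, initially, $d=d'=0$. Among them, designate $Z$ clusters as *sinks*. Each node is a vertex of its own further set $V_i$, whose cluster is its *home*. The indices of links, sinks and homes are distinct multiples of $2kR$ below $M/2$, with the homes coming last. This is possible when $M\ge(\log N)^C$ for a suitable $C$.

The $Y$ ports of the sinks and of the last $R$ clusters are *loose*. They will be identified bijectively with the main nodes. The remaining ports, apart from the ports $x_1,x_2$ of links, are placed by the next lemma.

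**Lemma 3.1.** *Each remaining port of cluster $i$ can be identified with a vertex of $V_{i+1}\cup\dots\cup V_{i+R}$, its **host**, so that the hosts are distinct and are not nodes, and so that the following holds. For every placement of the loose ports and every choice of reversed paths, the clusters are edge-disjoint, and each copy of each $F_j$ in their union lies in one cluster.*

Consequently, the profile of a vertex in the union is the sum of its profiles in the clusters that contain it.

### 2.3.2. The Gluing Theorem

**Gluing Theorem.** *Let $\mathcal T'$ be a compact subset of the interior of an attainable set $\mathcal T$. There is a constant $C$ with the following property. Let $N\ge C$ and $n\ge N(\log N)^C$. Let $t(1),\dots,t(n)\in\mathbb Z^m$ satisfy $t(v)^{[N]}\in\mathcal T'$ and $k_j\mid\sum_vt_j(v)$ for all $v,j$. Then some graph on $\{1,\dots,n\}$ has these profiles.*

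**Proof of the Gluing Theorem.** Build the clusters in order of their indices. As the target of a vertex $v$, use $t(v)$ minus the profiles of the non-loose ports identified with $v$. These ports belong to clusters that have already been built.

At each main node, also subtract a vector $y^0$. It is the coordinatewise floor of $1/Y$ times the sum of the profiles of all ports of the sinks.

We have $|V_i|=(1+o(1))N$, and each vertex receives $O(\log N)$ ports. Hence the deductions are $o(1)$ in the norm $|\cdot|_N$, and the Cluster Theorem applies throughout.

All vertices except the main nodes now have the required profiles. A main node that receives the loose port $x$ has excess $D(x)-y^0$, where $D(x)$ is the profile of $x$ in its cluster. This excess has norm at most $2A/J_2$.

Let $E$ be the sum of the excesses. Then
$$|E|_N\le PR\cdot 2A/J_2+Y/N\le PR.$$
Also, $E_j$ equals $k_j$ times the total number of copies of $F_j$, minus $\sum_vt_j(v)$. Thus $k_j\mid E_j$.

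Write $(-E_j/k_j)_j$ as a sum of $Z$ integer vectors $d'$ with $|d'|_N\le1/P=J_2^{-A}$. Rebuild the sinks with these vectors and with unchanged targets, keeping $y^0$ fixed. Only the profiles of loose ports change, and the excesses now sum to zero.

By the Steinitz lemma, the loose ports can be placed at $u_1,\dots,u_Y$ so that each partial sum $E^{(l)}$ of the excesses satisfies
$$|E^{(l)}|_N\le2Am/J_2\le J_1^{-A}.$$
Expand the coordinates of $E^{(l)}$ in binary, and reverse the corresponding paths from $u_l$ to $u_{l+1}$. Doing this for every $l<Y$ removes all excesses. □

## 2.4. Chapter 4. Proof of the Joint and Sequence Theorems

The divisibility conditions are necessary, so we prove sufficiency.

**Proof of the Joint Theorem.** By Lemmas 1.1 and 1.2, some positive vector $c$ has an attainable neighbourhood. Apply the Gluing Theorem to a small closed cube around $c$. □

**Proof of the Sequence Theorem.** By Lemma 1.3, some interval $[c,4Kc]$ is attainable. Put $\mathcal T'=[2c,3Kc]$. Since $\min t_v$ is large, there is a large integer $N$ with
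$$2cN^{k-1}\le\min_v t_v\le3cN^{k-1}.$$
Then all $t_v/N^{k-1}$ lie in $\mathcal T'$. For large $C$, the upper bound on the terms gives the required inequality between $n$ and $N$. Apply the Gluing Theorem. □

**Proof of the Independence Corollary.** Apply the Joint Theorem to all blocks of order at most $k$, with $N=\lceil n^{2/3}\rceil$ and
$$t_j(v)=k_j\big(\lfloor c_jN^{k_j-1}/k_j\rfloor+\pi_j(v)\big).$$
Here $\pi_j=0$ for $K_2$ and for the first family. For the second family, $\pi_j(v)\in\{1,\dots,n\}$ is the chosen rank of $v$. These targets are admissible because $n=o(N^2)$. □

## 2.5. Chapter 5. The Extremal Theorem

Let $F$ be 2-connected of order $k$, and put $\kappa=k/|\mathrm{Aut}\,F|$.

**Lemma 5.1.** *Let $\varepsilon>0$. For all but finitely many $x\in[\varepsilon,\kappa-\varepsilon]$ there is $\delta>0$ such that the following holds for all large $r$. Every list of $n\ge r^{3/2}$ integers from $[(x-\delta)r^{k-1},(x+\delta)r^{k-1}]$, with $rn$ even and with sum divisible by $k$, is the $F$-degree sequence of an $r$-regular graph.*

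**Proof of the Extremal Theorem.**

**1)** Embedding $F$ along a spanning tree shows that every $F$-degree in an $r$-regular graph is at most $\kappa r^{k-1}$. This gives the upper bound.

By compactness, there are finitely many disjoint intervals of total length at least $\kappa-3\varepsilon$, each contained in an interval $[x-\delta,x+\delta]$ from Lemma 5.1. Scale them by $r^{k-1}$. In each, take a longest run of consecutive integers whose length is divisible by $2k$. Its sum is divisible by $k$, so the run is realized by an $r$-regular graph. The disjoint union of these graphs is $F$-irregular and has order at least $(\kappa-3\varepsilon-o(1))r^{k-1}$.

**2)** Here $\kappa=1/(k-1)!$. A vertex of $K_k$-degree $t$ has degree at least $(t/\kappa)^{1/(k-1)}$. Summing over $t=0,\dots,n-1$ and halving gives the lower bound, as in [8].

For the upper bound, fix $x\ge\kappa-2\varepsilon$ to which Lemma 5.1 applies, and fix $\delta'>0$ small in terms of its $\delta$. Choose $n$ distinct integers from $[\varepsilon n,(1+2\varepsilon)n]$ in a bounded number of batches. Each batch has $\Omega(n)$ members, lies in an interval $[T,(1+\delta')T]$, and has sum divisible by $k$. Runs of consecutive integers, with the last term raised by less than $k$, will do.

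Realize each batch by an $r$-regular graph, where $r$ is the least even integer with $xr^{k-1}\ge T$. The disjoint union is $K_k$-irregular, and its number of edges is at most
$$\frac12\sum_{t\le(1+2\varepsilon)n}\big((t/x)^{1/(k-1)}+2\big).$$
Now let $\varepsilon\to0$. □

## 2.6. Conclusion

For blocks, divisibility is the only obstruction to prescribing $F$-degrees in the ranges above, both for one block and for several at once. Irregular, regular and mixed behaviour are special cases of this fact.

Two cases remain open. Our proof does not cover graphs $F$ with a cut vertex, for which both (3) and Lemma 3.1 fail. It also needs polylogarithmically many clusters, and so does not reach $F$-degrees of order exactly $n^{|F|-1}$.

## 2.7. References

[1] G. Chartrand, K. S. Holbert, O. R. Oellermann, H. C. Swart, $F$-degrees in graphs, *Ars Combin.* 24 (1987), 133–148.

[2] T. Dovzhenok, A. Filuta, A complete proof of the Strong Conjecture about $F$-irregular graphs, arXiv:2609.19245.

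[3] J. A. Schreib, A construction of $F$-irregular graphs, arXiv:2609.07745.

[4] P. Erdős, T. Gallai, Graphs with prescribed degrees of vertices, *Mat. Lapok* 11 (1960), 264–274.

[5] G. Chartrand, P. Erdős, O. R. Oellermann, How to define an irregular graph, *College Math. J.* 19 (1988), 36–42.

[6] D. Stevanović et al., On regular triangle-distinct graphs, *Comput. Appl. Math.* 43 (2024).

[7] Z. Zhang, The cofinite regularity spectrum of $F$-irregular graphs, arXiv:2611.10557.

[8] Z. Berikkyzy et al., Triangle-degree and triangle-distinct graphs, arXiv:2308.10978.

[9] H. Whitney, The coloring of graphs, *Ann. of Math.* 33 (1932), 688–718.

[10] P. Erdős, L. Lovász, J. Spencer, Strong independence of graphcopy functions, in *Graph Theory and Related Topics*, Academic Press, 1979, 165–172.

[11] A. Sah, M. Sawhney, D. G. Zhu, Local limit theorem for joint subgraph counts, arXiv:2412.09535.

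[12] H. Schein, Exact realization of edge and induced three-vertex subgraph counts, arXiv:2610.30166.

[13] J.-Y. Cai, M. Fürer, N. Immerman, An optimal lower bound on the number of variables for graph identification, *Combinatorica* 12 (1992), 389–410.

[14] J. Beck, T. Fiala, "Integer-making" theorems, *Discrete Appl. Math.* 3 (1981), 1–8.

[15] V. Rödl, A. Ruciński, E. Szemerédi, A Dirac-type theorem for 3-uniform hypergraphs, *Combin. Probab. Comput.* 15 (2006), 229–251.

[16] V. S. Grinberg, S. V. Sevast'yanov, Value of the Steinitz constant, *Funct. Anal. Appl.* 14 (1980), 125–126.

## 2.8. Appendix

**Proof of Lemma 1.1.** Consider all pairs $W,W'$ of symmetric matrices invariant under a common transitive group, with $W$ positive. We claim that the vectors
$$\Big(\tfrac d{d\varepsilon}\log t(F_j,W+\varepsilon W')\big|_{\varepsilon=0}\Big)_j$$
span $\mathbb R^m$. Otherwise, integrating along the segment from the all-ones matrix $\mathbf 1$ gives a nonzero $\alpha\in\mathbb R^m$ with
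$$\sum_j\alpha_j\log t(F_j,W)=0\tag{5}$$
for all such $W$. Among the blocks with $\alpha_j\ne0$, choose $B$ of largest order and, subject to that, with the most edges.

Let $X_0$ and $X_1$ be the disjoint unions of the spanning subgraphs of $B$ that omit an even and an odd number of edges, respectively. They have the same order, so we place them on one vertex set. By inclusion–exclusion, they have equally many copies of every block except $B$, and different numbers of copies of $B$.

Free groups are residually finite. Hence there is a finite group $\Omega$ with elements $g_x$, indexed by the vertices $x$ of $X_0$, that satisfy no nontrivial reduced relation of length at most $2k$. For $b=0,1$, form $G_b$ by placing a copy of $X_b$ on $\{gg_x\}_x$ for every $g\in\Omega$. Left multiplication is transitive on both graphs. Every block of order at most $k$ in $G_b$ lies within one placed copy.

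Let $A_b$ be the adjacency matrix of $G_b$. We show by induction on $|H|\le|B|$ that $t(H,A_0)=t(H,A_1)$ exactly when $H\not\cong B$. If $H$ is not a block, transitivity makes $t(H,A_b)$ the product over the blocks of $H$, which have smaller order. If $H$ is a block, $t(H,A_b)$ is a positive multiple of its number of copies, plus a fixed combination of densities of graphs of smaller order.

Now $t(F_j,\mathbf 1+A_b)$ is the sum of $t(H,A_b)$ over the spanning subgraphs $H$ of $F_j$. Thus exactly one term of (5) differs between $\mathbf 1+A_0$ and $\mathbf 1+A_1$. This contradiction proves the claim.

Choose $m$ pairs $(W^{(l)},W'^{(l)})$ with independent vectors. Let $W_0$ be a small positive multiple of $\bigotimes_lW^{(l)}$, and obtain $W_l$ by replacing its $l$-th factor with $W'^{(l)}$. Since $t(F_j,\cdot)$ is multiplicative under tensor products, $\Lambda$ is invertible. □

**Proof of Lemma 1.2.** For small $\rho$, take $\Theta=[-\rho,\rho]^m$ and $W=W_0+\sum_l(\theta_l+\theta'_l)W_l$. Let $\bar\theta$ be the mean of $\theta$ over $I$. Expanding the products gives $\Phi(\theta)=c+\mathcal L\theta+O(\rho^2)$, where
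$$(\mathcal L\theta)_{i,j}=\frac2{|\mathrm{Aut}\,F_j|}\big(\Lambda\theta_i+(k_j-1)\Lambda\bar\theta\big)_j.$$
Averaging over $i$ recovers $\bar\theta$, and then each $\theta_i$ is determined. So $\mathcal L^{-1}$ exists and is bounded in the supremum norm, independently of $I$.

Let $\Psi(\theta,y)$ be the coordinatewise projection of $\theta+\mathcal L^{-1}(\tau-y)$ to $\Theta^I$. If $\|\tau-c\|_\infty\le\rho^2$ and $\|y-\Phi(\theta)\|_\infty\le\rho^2$, then the point being projected has norm $O(\rho^2)<\rho$. The projection does nothing, so $\Psi(\theta,y)=\theta$ implies $y=\tau$. □

**Proof of Lemma 1.3.** Take $|\Omega|=1$, $\Theta=[\rho,1]$, $W=\theta\theta'$ and $\eta=c/2$. Let $\Psi(\theta,y)$ be the coordinatewise projection of $\theta+\tau-y$ to $\Theta^I$.

Suppose that $\Psi(\theta,y)=\theta$ and $\|y-\Phi(\theta)\|_\infty\le\eta$. Then $\Phi_i\ge c/2$ unless $\theta_i=1$, and $\Phi_i\le2Kc$ unless $\theta_i=\rho$.

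For fixed $\theta$, the number $\Phi_i$ is the value at $\theta_i$ of a polynomial with nonnegative coefficients and no constant term. Hence $\theta_i<\theta_l$ implies $\theta_l/\theta_i\le\Phi_l/\Phi_i\le4K$.

Put $\kappa=k/|\mathrm{Aut}\,F_1|$ and $e=|E(F_1)|$. If some $\theta_i=1$, then $\Phi_i\ge\kappa(4K)^{-2e}$, which exceeds $2Kc$ for small $c$. If some $\theta_i=\rho$, then $\Phi_i\le\kappa(4K\rho)^{2e}$, which is below $c/2$ for small $\rho$. Both cases are impossible. So all $\theta_i$ are interior, and $y=\tau$. □

**Proof of Lemma 2.1.** Let $\mathfrak M=\{\lambda:|\lambda_j|\le1/(2U_j)\text{ for all }j\}$, and let $\mathfrak v$ be its volume. Put
$$\mathcal I(f,\chi)=\int_{\mathfrak M}\mathbb E\big[\chi\,\mathrm e(\lambda\cdot(f-t))\big]\,d\lambda.$$

**1) Large frequencies.** We show that, for any counter $f$ and any $\lambda\in[-\frac12,\frac12]^m\setminus\mathfrak M$,
$$\big|\mathbb E[\chi\,\mathrm e(\lambda\cdot f)]\big|\le N^{-\omega(1)}.\tag{6}$$
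Choose $j$ maximizing $|\lambda_j|U_j$. Some weight $w$ belonging to $F_j$ satisfies $|\lambda_j|w=O(1)$ and $\mathrm{dist}(\lambda_jw,\mathbb Z)=\Omega(1)$. Indeed, if $2^{\beta_j}|\lambda_j|\le1/2$, take a power of two with $1/4<|\lambda_j|w\le1/2$. Otherwise one of the coprime weights $2^{\beta_j}$ and $3^{\beta_j}$ works.

Fix all digits except $\ell-k$ digits with this block, modulus and weight, on which $\chi$ does not depend. By Definition 2.1,
$$\lambda\cdot f=\text{const}+\lambda_jw\sum_i\varepsilon_i+g,\qquad|g|=O(\ell/J),$$
where $g$ is a sum of functions of at most $k^2$ digits.

Replace $\mathrm e(g)$ by its Taylor polynomial of degree $D=\lceil\log N\rceil$. The error is at most $1/D!$, and the polynomial is bounded by 3. Its orthogonal (Hoeffding) decomposition has at most $(\ell+1)^{k^2D}$ terms. Each term depends on at most $k^2D$ digits and is bounded by $3\cdot2^{k^2D}$. Averaging the linear phase over the other digits gives a factor $e^{-\Omega(\ell)}$. Since $D\log\ell=o(\ell)$, estimate (6) follows.

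**2) Small frequencies.** Let $f^{\rm lin}$ be $\sum_iw_i\varepsilon_i\mathbf e_{j(i)}$, shifted to have the same mean as $f$. Then $\|f-f^{\rm lin}\|=O(L/J)$, so
$$\mathcal I(f,1)=\mathcal I(f^{\rm lin},1)+O(\mathfrak vL/J).$$
The coordinates of $f^{\rm lin}$ are independent. The $j$-th is a sum of independent terms bounded by $U_j$, and has variance of order $\ell U_j^2$. Its mean is within $3U_j$ of $t_j$. On $\mathfrak M$, its characteristic function has modulus at most $\exp(-\Omega(\ell U_j^2\lambda_j^2))$.

The central limit theorem and dominated convergence now give
$$\mathcal I(f,1)=\Theta(\ell^{-m/2}\mathfrak v),$$
and the same holds for $f^*$. Fourier inversion and (6) give
$$\mathbb E[\chi\mathbf 1_{f=t}]=\mathcal I(f,\chi)+N^{-\omega(1)}.$$
In particular, $t$ is a value of $f$.

**3) Comparison.** Let $\bar\chi$ be $\chi$ averaged over the fine digits, and let $\varrho=e^{-N}+\prod_j\psi(f_j^*-t_j)$. The mean of $\chi$ under $P[f^*,t]$ is $\mathbb E[\bar\chi\varrho]/\mathbb E\varrho$. Since $U_j\ge N/Q^2$, the definition of $\psi$ and (6) give
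$$\mathbb E[\bar\chi\varrho]=\mathcal I(f^*,\bar\chi)+O(\mathfrak vQ^2/N).$$
Changing the at most $k$ fine digits on which $\chi$ depends changes $f^*$ by $O(Q^2/N)$ in norm. Hence
$$\mathcal I(f^*,\bar\chi)=\mathcal I(f^*,\chi)+O(\mathfrak vQ^2/N).$$
Finally, $\mathcal I(f^*,\chi)=\mathcal I(f,\chi)+O(\mathfrak v\epsilon)$. Divide by the corresponding expressions for $\chi=1$, and use $\ell^{m/2}\le J$. □

**Proof of Lemma 2.2.** Each term of (1) depends on at most $k^2$ digits of the varying word. It remains to estimate the effect of changing one digit.

Fix a position $i$, with block $B=F_j$ and weight $w$. Consider the gadget serving our vertex in this position, and let $\mathcal Z$ be the cell for $z$ that the vertex uses. By (3) and invariance under circulations, we may assume that the old and new digits differ only at $z$. In case (b), the circulation also carries $\mu(a^0)$ to the vector for the shifted word. Only terms $\sigma$ of (1) whose image meets $\mathcal Z$ can now change.

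We have $0\le\mu(s,T)\le\mu(s,\emptyset)$. The sum of $\mu(s,\emptyset)$ is $O(h_y)$ over a cell for $y$, is $O(N/(JQ))$ over a subgroup, and is $O(N)$ over all classes.

**1) Terms meeting $\mathcal Z$ and the cells of all $y\ne o,z$.** These exist only when $|H|\ge k_j$, and their sum is $O(wN^{|H|-k_j})$. For a coordinate $j'>j$ of $f$, they contribute $O(w/(JU_j))$ to the norm, as allowed.

For $j'\le j$, such terms arise only from $H=F_{j'}$ with $k_{j'}=k_j$. The non-root vertices then go to different cells. Removing the reserve and the rounding changes their sum by $O(w/Q)$, because neither affects small cells.

There are no background offers within a group or between consecutive groups. The resulting contribution to $f_{j'}$ therefore counts the copies of $F_{j'}$ formed by our vertex and one vertex from each cell. Here the parts have their nominal sizes, and adjacency is compatibility.

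Every such copy is isomorphic to a spanning subgraph of $B$, so there are none when $j'<j$. For $j'=j$ we must extend $a_i$ by compatible balanced patterns. As $B-o$ is connected, this can be done in $q^{\beta_j}$ ways if $a_i$ is balanced, and in no way otherwise. Multiplying by $\prod_yh_y$ gives $w\varepsilon_i$. Thus these terms have the effect required by Definition 2.1.

**2) Terms meeting $\mathcal Z$ but missing the cell of some $y\ne o,z$.** Group them according to the set of such cells that they miss. Fix one group of terms and one missed $y$.

Take a path $o,z,\dots,y$ in $B$. Let $\gamma$ be the multiple of the unit flow along this path that turns the old digit into the new one. Adding $\gamma$ permutes the parts of every cell of the gadget except the cell of $y$. It thus defines a permutation $\pi$ of the classes outside that cell. If we also shift digit $i$ of every served vertex, all offers outside that cell are respected.

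Suppose first that the position is fine and we are in case (a). We claim that
$$\mu(\pi s,\pi T)=\mu(s,T)\quad\text{whenever }\{s\}\cup T\text{ avoids the cell of }y.\tag{7}$$
For served vertices, digit $i$ is uniform and independent of their other data. For vertices in a large cell of the gadget, the other data have the same law in every part, by (3) and equivariance. The small cells, the reserve and the type of $x_0$ are also invariant. Taking floors preserves equalities. This proves (7).

The bijection $\sigma\mapsto\pi\sigma$ now matches the old terms of the group with the new ones, so their sum does not change. In case (b) the gadget serves only $x_0$. The same argument then applies in every position, with $\pi$ carrying the old $\mu(a^0)$ to the new one.

It remains to treat a coarse position in case (a). Define $\tilde\mu$ in the same way as $\mu$, but after resampling $a_i(z)$ uniformly for every served vertex. By (3) and equivariance, digit $i$ was already uniform given its sum and the other data. After resampling it is uniform and independent of those data. Hence (7) and the cancellation hold for $\tilde\mu$.

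The vectors $\mu$ and $\tilde\mu$ differ only at pairs $(s,T)$ where $s$ lies in some subgroup $b$ of the served group and $T$ meets the $b$-th cell for $z$. A term that meets $\mathcal Z$ and uses such a pair is of one of two kinds:

- If that cell is $\mathcal Z$, two non-root vertices are restricted. These terms total $O(h_z\cdot(N/Q)\cdot N^{|H|-3})$.
- Otherwise three non-root vertices are restricted. Summing over $b$, these terms total $O(h_z\cdot Q\cdot(N/Q)h_z\cdot N^{|H|-4})$.

Since $h_z\le N/Q$ and $w\ge h_zh^{k_j-2}$, both totals are
$$O(h_zN^{|H|-2}/Q)=O(J^{2k}Q^{-1}wN^{|H|-k_j}).$$
In any coordinate of $f$, this contributes $O(J^{2k+m-1}Q^{-1}w/U_j)=O(w/(JU_j))$ to the norm.

The argument never uses the background offers of our vertex, so they may be deleted. □

**Proof of Lemma 2.3.** For $(v,\text{role})\in I$, put $\tau_{v,\text{role}}=t(v)^{[N]}$. Let $y_{v,\text{role}}$ be the average of $(\mathbb Ef_s^*)^{[N]}$ over the random class $s$ of $v$, given that role.

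Map a state to the state with parameter $\Psi(\theta,y)$ and laws $P[f_s^*,t(v)]$. The new laws are equivariant because $\mu^*$ is $\Gamma$-invariant. The map is continuous, so Brouwer's theorem gives a fixed state.

We claim that $y=\Phi(\theta)+O(1/J)$. The smaller graphs $H$, the reserve and the small cells contribute at most $J^{C_2+O(1)}/N$ after normalization. What remains is a rooted homomorphism density for independent random vertices.

Except with probability $O(1/J)$, no two of these vertices lie in equal or consecutive groups, so rule 1 decides adjacency. The pairwise symplectic products of $k$ random vectors are within $O(1/p)$ in total variation of independent uniform variables. This follows by exposing the vectors one at a time. Rounding $\theta$ costs $O(Q^{-3})$. The claim follows, and Definition 1.1 gives $y=\tau$.

By symmetry, $\mathbb Ef_s^*$ depends only on the role and on $\hat\theta$. For a given $(v,\text{role})$, the possible values of $\hat\theta$ differ by $O(Q^{-3})$. Such a change alters the offers only on classes of total mass $O(N/Q^3)$. It therefore changes $\mathbb Ef_s^*$ by $o(1)$ in the norm $\|\cdot\|$. The average of these values is $t(v)$, so each is within 1 of $t(v)$. □

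**Proof of Lemma 3.1.** Place the ports in order of their clusters. Record each placement as an edge between the index of the port's cluster and the index of its host. We keep this multigraph free of cycles of length at most $k$, and allow at most $2P+1$ hosts in any set. Its degrees are then at most $4P$.

When a port of cluster $i$ is placed, the sets $V_{i+1},\dots,V_{i+R}$ contain at most $PR$ hosts in all. Fewer than $R/2$ of them contain more than $2P$ hosts. At most $(4P)^k<R/2$ indices are at distance less than $k$ from $i$. A suitable set is therefore available.

Now consider the incidence graph between clusters and vertices. We show that it has no cycle of length at most $2k$. By the choice just made, such a cycle would contain a node.

Between consecutive nodes, the cycle passes only through clusters and hosts, so the cluster index changes by less than $kR$. By the spacing of the indices, each such stretch either consists of a single link or sink, or has both ends among the last $R$ clusters. It cannot consist of a home, since a home contains only one node.

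Each node carries at most one loose port. Hence the cycle enters or leaves each of its nodes through a link. At an auxiliary node it must continue through the next link. It therefore contains a whole path of $k+1$ links, and has length greater than $2k$. This is a contradiction.

It follows that two clusters share at most one vertex, and that every cycle of length at most $k$ in the union lies in one cluster. Any two edges of a 2-connected graph lie on a common cycle. Thus every copy of every $F_j$ lies in one cluster. □

**Proof of Lemma 5.1.** Apply Lemma 1.1 to the blocks $K_2$ and $F$. Replace $W_0$ by $W=p\mathbf 1+sW_0$, where $p$ and $s$ are now real parameters. The determinant of $\Lambda$ is a polynomial in $p,s$ that is nonzero at $(0,1)$. We may therefore fix an arbitrarily small $s>0$ for which it vanishes at only finitely many $p$.

For $p\in[s,1-s]$, the entries of $W$ lie in $(0,1)$. The function
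$$x(p)=\kappa\,t(F,W)/t(K_2,W)^{k-1}$$
is continuous. Since $|E(F)|\ge k$, for small $s$ we have $x(s)<\varepsilon$ and $x(1-s)>\kappa-\varepsilon$.

Thus all but finitely many $x\in[\varepsilon,\kappa-\varepsilon]$ equal $x(p)$ for some $p$ at which $\Lambda$ is invertible. Put $c_1=t(K_2,W)$. By Lemma 1.2, the point $(c_1,xc_1^{k-1})$ has an attainable neighbourhood. Apply the Gluing Theorem with $N=\lfloor r/c_1\rfloor$ and all ordinary degrees equal to $r$. □
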